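\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\N_{+}}
\newcommand{\Nm}{\N_{\max}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\ito}{\to_{\m{i}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fam}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\val}{\m{val}}

\title{Complete Runtime Complexity Analysis\\ of Stratified Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
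\maketitle

\begin{abstract}
Automated methods for the runtime complexity of rewrite systems are sound, but
they may fail or return too large a degree. This article gives a method that
does neither on \emph{stratified} systems. These are first-order or
higher-order functional programs, defined by structural recursion, in which the
result of one recursion may drive another. We show that the runtime complexity
of such a system is either at least exponential or $\Theta(n^k)$ for a natural
number $k$. In the second case a matrix interpretation computes the exact
number of steps on every input. The alternative is decidable, and $k$ and the
interpretation are computable. As corollaries, polynomial size increase is
decidable, with computable degree, for compositions of macro tree transducers
and for simply typed $\lambda$-terms acting on Church-encoded trees.
\end{abstract}

\tableofcontents

\section{Introduction}

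This article studies when the runtime complexity of a rewrite system can be
determined exactly by an algorithm. Runtime complexity bounds the number of
rewrite steps in the size of a function call whose arguments are data. It is
the natural measure of time for functional programs.

Hirokawa and Moser~\cite{HM} obtain polynomial bounds on this measure from
matrix interpretations and weak dependency pairs. Later methods are more
powerful~\cite{NEG,AM} and extend to higher-order programs~\cite{ADM}. All of
them search for a certificate of an upper bound. If the search fails, nothing
has been learned, and if it succeeds, the degree may be too high. For the
related measure of derivational complexity, Problem~107 of the RTA
list~\cite{RTA} asks for a complete characterisation of the polynomially
bounded systems.

Polynomial runtime is undecidable, so a complete algorithm needs a restricted
class. Such algorithms are known for several numerical abstractions of
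programs~\cite{BJK,BH,CDZ,Z} and for programs that make a single pass over
their input~\cite{AU}. The difficult case is the one typical of functional
programming: one function builds data over which another function recurses.
The number of steps then depends on intermediate values, and a polynomial
program may well call functions that are exponential on other inputs.

We settle this case for \emph{stratified} systems. Roughly, their data types
are ordered, and recursion over one type produces data of earlier types.
Nested calls, accumulators, duplication and higher-order functions are allowed,
as are operations such as concatenation within one type. Our results are as
follows.
\begin{enumerate}
\item The innermost runtime complexity of a stratified system is either at
  least exponential or $\Theta(n^k)$ with $k\in\N$. The alternative is
  decidable and $k$ is computable. For first-order systems the same holds for
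  full rewriting, under a mild non-erasure condition.
\item \emph{Matrix interpretations are complete} for this class, in a strong
  sense. Whenever the runtime is polynomial, a multilinear matrix
  interpretation computes the exact number of steps, and it can be constructed.
\item The same dichotomy and algorithm apply to the output size of compositions
  of macro tree transducers and of simply typed $\lambda$-terms. To our
  knowledge, polynomial size increase was not known to be decidable even for a
  single macro tree transducer. Linear size increase was~\cite{EM,EIM}.
\end{enumerate}
The proof expresses the number of steps by an arithmetical recurrence of higher
type. We then show that every such recurrence either grows exponentially or is
equal to a recurrence of lower type order. After finitely many rounds a matrix
interpretation remains.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:strat} defines
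stratified systems and states the main theorem. Section~\ref{s:rec} extracts
the recurrence. Section~\ref{s:order} develops the order reduction, which
Section~\ref{s:gap} uses to prove the dichotomy. Section~\ref{s:appl} gives
applications and limits, and Section~\ref{s:concl} discusses related work.

\section{Preliminaries}\label{s:prelim}

We use standard notions of term rewriting~\cite{BN} and of the simply typed
$\lambda$-calculus. Lists are written $\vec x$, and $[P]$ is $1$ if the
statement $P$ holds and $0$ otherwise.

\subsection{Rewriting}

To cover higher-order programs we work with applicative terms. \emph{Types} are
built from finitely many \emph{sorts} by $\to$. \emph{Terms} are built from
typed variables and function symbols by application, and we write
$f(t_1,\dots,t_k)$ for $f\,t_1\cdots t_k$. Each symbol has an arity and is
either a \emph{constructor} or a \emph{defined symbol}. The argument and result
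types of a constructor are sorts. A defined symbol $f$ has positive arity $k$,
and its rules have the form $f(p_1,\dots,p_k)\to r$. A system is
\emph{first-order} if all argument and result types are sorts and symbols occur
only with all their arguments.

Every rule has a \emph{weight} in $\N$, which is $1$ unless stated otherwise.
Rules of weight $0$ play the role of the weak rules in relative rewriting. The
\emph{cost} of a derivation is the sum of the weights of its steps, and
$\m{dh}(t,\to)$ is the largest cost of a derivation from $t$. A step is
\emph{innermost}, written $\ito$, if all proper subterms of the redex are
normal forms.

A \emph{data term} is a ground term of some sort that contains only
constructors. A \emph{basic term} is a term $f(v_1,\dots,v_k)$ where $f$ is a
defined symbol of arity $k$ and all $v_i$ are data terms. We regard basic terms
as trees over a ranked alphabet. Let $T$ be a regular set of basic terms, for
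example all of them. The \emph{runtime complexity} and the \emph{innermost
runtime complexity} on $T$ are
\begin{align*}
\m{rc}(n)&=\max\{\m{dh}(t,\to)\mid t\in T,\ |t|\le n\},\\
\m{irc}(n)&=\max\{\m{dh}(t,\ito)\mid t\in T,\ |t|\le n\},
\end{align*}
where $|t|$ is the number of symbols in $t$ and $\max\varnothing=0$.

\subsection{Matrix Interpretations}

We use two commutative semirings on the natural numbers,
$\Np=(\N,+,\cdot)$ and $\Nm=(\N,\max,\cdot)$. The letter $K$ stands for either
of them. Sums over $K$ are maxima if $K=\Nm$.

Let $\Sigma$ be a finite ranked alphabet. A \emph{matrix interpretation} over
$K$ of dimension $d$ assigns to each $k$-ary symbol a map $(K^d)^k\to K^d$ that
is linear in each argument separately. It also has a linear output form
$K^d\to K$. By evaluating a tree and applying the output form, it
\emph{computes} a function $F$ from $\Sigma$-trees to $\N$. These
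interpretations are also known as weighted tree automata. The affine
interpretations of~\cite{EWZ,HM} are a special case, obtained by adding a
coordinate that is constantly~$1$. We use interpretations to compute costs, and
we do not ask them to orient rules.

The \emph{growth} of $F$ is $\widehat F(n)=\max\{F(t)\mid |t|\le n\}$. We call
$F$, and also $\widehat F$, \emph{exponential} if
$\widehat F(n)\ge 2^{\varepsilon n}$ for some $\varepsilon>0$ and all large
$n$. No upper bound is implied. We rely on the following result.

\begin{proposition}[Gallot, Lhote and Nguyen~\cite{GLN}]\label{p:gln}
Let $F$ be computed by a given matrix interpretation over $\Np$, and suppose
that $F$ is not identically zero. Then either $F$ is exponential or
$\widehat F(n)=\Theta(n^k)$ for some $k\in\N$. It is decidable which case
holds, and $k$ is computable.
\end{proposition}

\section{Stratified Rewrite Systems}\label{s:strat}

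We begin with our running example.

\begin{example}\label{e:rev}
The system $\RS_{\m{rev}}$ reverses a list by repeated concatenation. The tail
of a list is written first.
\begin{align*}
\m{app}(\m{nil},z)&\to z &
\m{app}(\m{cons}(x,e),z)&\to\m{cons}(\m{app}(x,z),e)\\
\m{rev}(\m{nil}')&\to\m{nil} &
\m{rev}(\m{cons}'(x,e))&\to\m{app}(\m{rev}(x),\m{cons}(\m{nil},e))
\end{align*}
There are two sorts of lists. The function $\m{rev}$ consumes the primed sort
and produces the other one. The function $\m{app}$ stays within one sort, but
it only copies its first argument and grafts the second onto it.
\end{example}

These two kinds of recursion give the general definition.

\begin{definition}\label{d:strat}
A rewrite system with linear left-hand sides is \emph{stratified} if its sorts,
symbols and rules can be introduced by a finite sequence of declarations of the
following kinds. \emph{Old} means introduced by an earlier declaration, and a
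type is old if all its sorts are old.
\begin{enumerate}
\item A \emph{variant sort} with its constructors, whose arguments have old
  sorts.
\item A \emph{plain symbol} $f$ of old type. It has either a single rule
  $f(\vec y)\to r$, or one rule $f(c(\vec e),\vec y)\to r$ for each constructor
  $c$ of a variant sort. All symbols in $r$ are old.
\item A \emph{recursive sort} $\sigma$ with its constructors and with finitely
  many folds and homomorphisms. Constructor patterns are written
  $c(\vec x,\vec e)$, where the $\vec x$ have sort $\sigma$ and the $\vec e$
  have old sorts. Each fold and each homomorphism has exactly one rule for each
  constructor of $\sigma$.
  \begin{enumerate}
  \item A \emph{fold} $f$ has type $\sigma\to A$ with $A$ old. In its rules
    $f(c(\vec x,\vec e),\vec y)\to r$, the term $r$ is built by application
    from old symbols, from $\vec e$ and $\vec y$, and from terms $g\,x_i$,
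    where $g$ is any fold of this declaration.
  \item A \emph{homomorphism} $h$ has result sort $\sigma$ and rules
    $h(c(\vec x,\vec e),\vec z,\vec y)\to r$. The $\vec z$ have sort $\sigma$,
    the $\vec y$ have old types, and
    \[
      r \;::=\; h(x_i,\vec z,\vec y)\;\mid\; z_j\;\mid\;
      c'(r,\dots,r,u,\dots,u).
    \]
    Here $c'$ is a constructor of $\sigma$, and each $u$ is built from old
    symbols, $\vec e$ and $\vec y$.
  \end{enumerate}
\end{enumerate}
\end{definition}

Variant sorts include Booleans and tuples, and plain symbols include
conditionals and projections at all types. Folds may be mutually recursive and
may nest recursive calls inside their parameters. In Example~\ref{e:rev},
$\m{app}$ is a homomorphism and $\m{rev}$ is a fold. The higher-order functions
$\m{map}$, $\m{filter}$ and $\m{foldr}$ can be written as folds.

A value may be needed at two copies of a sort. It can then be converted by a
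fold of weight $0$, which does not change the innermost cost. In this way the
system for symbolic differentiation in~\cite{HM} becomes stratified. The
systems for division and for the greatest common divisor in~\cite{HM} are not
stratified.

\begin{example}\label{e:pow}
Take three sorts of numerals. The first has the homomorphism $\m{plus}$. The
second has the fold $\m{times}$, and the third has the folds $\m{pow}$ and
$\m{sg}$. We use the same constructor names for all three sorts.
\begin{align*}
\m{times}(\m0,y)&\to\m0 &
\m{times}(\m s(x),y)&\to\m{plus}(y,\m{times}(x,y))\\
\m{pow}(\m0,y)&\to\m s(\m0) &
\m{pow}(\m s(x),y)&\to\m{times}(y,\m{pow}(x,y))\\
\m{sg}(\m0)&\to\m0 &
\m{sg}(\m s(x))&\to\m s(\m0)
\end{align*}
The innermost runtime of $\m{pow}$ is exponential. For the plain symbol
$\m{main}(x,y)\to\m{pow}(x,\m{sg}(y))$ it is linear. A complete analysis has to
take the intermediate values into account.
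\end{example}

We can now state the main result. Its proof takes up the next three sections.

\begin{theorem}\label{t:main}
Let $\RS$ be a stratified system and $T$ a regular set of basic terms. Exactly
one of the following holds.
\begin{enumerate}
\item $\m{irc}$ is exponential.
\item A matrix interpretation over $\Np$ maps every $t\in T$ to
  $\m{dh}(t,\ito)$, and $\m{irc}(n)$ is identically zero or $\Theta(n^k)$ for
  some $k\in\N$.
\end{enumerate}
There is an algorithm that decides which case holds and, in the second case,
computes the interpretation and $k$.

The same is true of $\m{rc}$ and $\m{dh}(t,\to)$ if $\RS$ is first-order and no
rule of a homomorphism erases one of the variables $\vec x$.
\end{theorem}

\section{Cost Recurrences}\label{s:rec}

Consider $\RS_{\m{rev}}$ again. If the list $x$ has length $\ell$ and
$\m{rev}(x)$ costs $p$, then the corresponding numbers for $\m{cons}'(x,e)$ are
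$\ell+1$ and $p+\ell+2$. So the cost is computed in one bottom-up pass that
keeps two numbers. In general the pass has to keep functions of higher type.

We use the simply typed $\lambda$-calculus with finite products over one base
type $o$. It has constants $0,1,2$ of type $o$ and binary operations $\oplus$
and $\otimes$ on $o$. The \emph{order} of $o$ is $0$, the order of a product is
the largest order of its factors, and
$\m{ord}(A\to B)=\max(\m{ord}(A)+1,\m{ord}(B))$. An \emph{expression} is a
finite tree over the five constants. Its \emph{value} $\val_K$ is obtained by
reading $\oplus$ and $\otimes$ as the operations of $K$. The normal form of a
closed term of type $o$ is an expression.

\begin{definition}\label{d:rec}
A \emph{recurrence} over $\Sigma$ consists of
\begin{itemize}
\item a type $A$,
\item for each $k$-ary $c\in\Sigma$ a term $M_c:A$ with free variables among
  $x_1,\dots,x_k:A$, and
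\item a term $M_{\m{out}}:o$ whose only possible free variable is $x:A$.
\end{itemize}
For $t=c(t_1,\dots,t_k)$ put $M(t)=M_c[M(t_1)/x_1,\dots,M(t_k)/x_k]$, and let
$E(t)$ be the normal form of $M_{\m{out}}[M(t)/x]$. Over $K$ the recurrence
\emph{computes} $t\mapsto\val_K E(t)$. It has \emph{order} $m$ if $A$ and the
types of all subterms of $M_c$ and $M_{\m{out}}$ have order at most $m$.
\end{definition}

In the rest of this section $K=\Np$, and we argue in the set-theoretic model
with $o=\N$. Every type has a zero, an addition and a multiplication by
numbers. They are defined pointwise and are given by $\lambda$-terms.

\subsection{Innermost Rewriting}

\begin{lemma}\label{l:inner}
For $\RS$ and $T$ as in Theorem~\ref{t:main}, one can construct a recurrence
that maps $t\in T$ to $\m{dh}(t,\ito)$ and all other trees to $0$.
\end{lemma}

\begin{proof}
We translate each type $A$ of $\RS$ to a type $A^*$. For arrows put
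$(A\to B)^*=A^*\to B^*\times o$. Sorts are treated below.

A \emph{body} for a symbol of arity $k$ and type $A_1\to\dots\to A_k\to A$ is a
map $A_1^*\times\dots\times A_k^*\to A^*\times o$. It returns the result and
the cost of a call. The symbol stands for its curried body, with cost $0$ for
all partial applications. Under an assignment, every term of type $A$ then
denotes a pair in $A^*\times o$, its \emph{value} and its \emph{cost}.
Variables and symbols have cost $0$. If $s$ and $s'$ denote $(a,p)$ and
$(a',p')$, and $a(a')=(b,p'')$, then $s\,s'$ denotes $(b,p+p'+p'')$.

For a rule $\ell\to r$ of weight $w$, let $r^+$ be the denotation of $r$ with
$w$ added to its cost. Following the declarations, we define bodies by
$\lambda$-terms so that constructors cost nothing and
\begin{equation}\label{eq:rule}
\ell\text{ denotes }r^+,\quad\text{for every rule and every assignment.}
\end{equation}

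\emph{Variant sorts and plain symbols.} For a variant sort, $\sigma^*$ is a
product. For each constructor $c$ it has a number $\m{tag}_c$ and one field for
each argument of $c$. The constructor $c$ sets its tag to $1$, stores its
arguments, and sets everything else to zero. A plain symbol with a single rule
$f(\vec y)\to r$ has body $r^+$. One with right-hand sides $r_c$ has body
$\sum_c\m{tag}_c\cdot r_c^+$, where $\vec e$ is read from the fields of $c$. In
both cases \eqref{eq:rule} holds.

\emph{Recursive sorts.} Let $B$ be a product with the following components. A
fold $f$ with further argument types $A_1,\dots,A_j$ and result type $A$ has a
component of type $A_1^*\times\dots\times A_j^*\to A^*\times o$. A homomorphism
$h$ whose arguments $\vec y$ have types $A_1,\dots,A_j$ has a component of type
$A_1^*\times\dots\times A_j^*\to o$. We write $b.f$ and $b.h$ for the
components of $b\in B$.

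An \emph{algebra} $a$ has, for each constructor $c$, a map $a_c$ that takes
elements $\vec b$ of $B$ and values $\vec e$ and returns an element of $B$. Let
$\sigma^*$ be the type of maps from algebras to $B$, and put
\[
 c(X_1,\dots,X_k,\vec e)=\lambda a.\;a_c(X_1\,a,\dots,X_k\,a,\vec e).
\]

We define one particular algebra $a^0$. Let $r$ be the right-hand side of the
relevant rule for $c$.
\begin{itemize}
\item For a fold $f$, the map $a^0_c(\vec b,\vec e).f$ sends $\vec y$ to $r^+$,
  where each subterm $g\,x_i$ is interpreted by means of $b_i.g$.
\item For a homomorphism $h$, the map $a^0_c(\vec b,\vec e).h$ sends $\vec y$
  to the weight of the rule, plus the costs of the terms $u$ in $r$, plus
  $b_i.h(\vec y)$ for each occurrence of $h(x_i,\vec z,\vec y)$.
\end{itemize}
The bodies of folds and homomorphisms are
\[
 f(X,\vec y)=(X\,a^0).f(\vec y),\qquad
 h(X,\vec Z,\vec y)=\bigl(\lambda a.\,X\,a',\ (X\,a^0).h(\vec y)\bigr).
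\]
Here $a'_c(\vec b,\vec e)$ is the right-hand side for $h$ and $c$, with
$h(x_i,\vec z,\vec y)$ replaced by $b_i$, with $z_j$ replaced by $Z_j\,a$, each
constructor $c'$ of $\sigma$ by $a_{c'}$, and each $u$ by its value. Unfolding
the definition of $c$ gives \eqref{eq:rule}, with $b_i=X_i\,a^0$ and
$b_i=X_i\,a'$, respectively.

\emph{Correctness.} The rules are exhaustive. So a ground normal form is a
symbol applied to normal forms, and if the symbol is defined, there are fewer
of them than its arity. Hence ground normal forms have cost $0$. In an
innermost step the variables of the rule are bound to normal forms. By
\eqref{eq:rule}, the step preserves the value of the whole term and lowers its
cost by exactly the weight of the rule. Taking all weights to be $1$ shows
innermost termination. For the given weights it follows that $\m{dh}(t,\ito)$
is the cost of $t$.

\emph{The recurrence.} Its type has a component $\sigma^*$ for each sort, a
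number for the cost, and a $0/1$-indicator for each state of a deterministic
bottom-up automaton for $T$. The indicators are updated by sums of products. A
constructor applies its body to the appropriate components of its arguments. A
defined symbol records the cost returned by its body. The remaining components
are set to zero. The output is the cost multiplied by the sum of the indicators
of the final states.
\end{proof}

\subsection{Full Rewriting}

Under full rewriting an unevaluated argument may be copied and then evaluated
once for each copy. We therefore record pending work inside the data. In this
subsection $\RS$ is first-order.

A \emph{delayed value} is a data term in which every node is labelled by a
natural number. Its \emph{norm} $\|u\|$ is the sum of the labels, and $k+u$
results from adding $k$ to the root label. We interpret a constructor by
itself, with label $0$. A rule $f(c(\vec x),\vec y)\to r$ of weight $w$ gives
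the equation
\begin{equation}\label{eq:delay}
 f(k+c(\vec x),\vec y)=\Bigl(k+w+\sum_{v\text{ erased}}\|v\|\Bigr)+r ,
\end{equation}
where $v$ ranges over the variables that occur on the left but not in $r$. A
rule $f(\vec y)\to r$ gives the same equation without $k$. These equations
define total functions, by induction on the declarations and then on the first
argument. Let $t^\circ$ be the delayed value of a ground term $t$.

\begin{lemma}\label{l:longest}
$\m{dh}(t,\to)=\|t^\circ\|$ for every ground term $t$.
\end{lemma}

\begin{proof}
Write $u\ge_j u'$ if $u$ and $u'$ have the same underlying data term, every
label of $u$ is at least the corresponding label of $u'$, and
$\|u\|\ge\|u'\|+j$. We claim that $u_i\ge_{j_i}u_i'$ for all $i$ implies
$f(\vec u)\ge_{\sum j_i}f(\vec u')$. This is clear for constructors. For
defined symbols we use induction along \eqref{eq:delay}. Both sides use the
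same rule. The excess of the arguments is distributed over $k$ and the
variables. The excess in $k$ and in erased variables is added to the root
label. Every other variable occurs in $r$, and its excess is preserved by the
induction hypothesis.

By \eqref{eq:delay} and the claim, a step $t\to t'$ of weight $w$ gives
$t^\circ\ge_w t'^\circ$. Taking all weights to be $1$ shows termination, and in
general $\m{dh}(t,\to)\le\|t^\circ\|$.

Conversely, we show by induction on $t$ that a reducible $t$ has a step
$t\to t'$, of some weight $w$, with $\|t^\circ\|=w+\|t'^\circ\|$. If the root
of $t$ is defined, we show that even $t^\circ=w+t'^\circ$. If the root is a
constructor, use the step for a reducible argument. So let
$t=f(t_1,\dots,t_k)$ with $f$ defined.
\begin{itemize}
\item If $f$ matches on its first argument and $t_1$ has a defined root, use
  the step for $t_1$. It changes only $k$ in \eqref{eq:delay}.
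\item Otherwise $t$ is a redex. If some erased variable is bound to a reducible
  term, use the step for that term. It changes only one norm in
  \eqref{eq:delay}.
\item Otherwise all erased variables are bound to data terms, which have norm
  $0$, and we contract $t$.
\end{itemize}
Iterating these steps yields a derivation of cost $\|t^\circ\|$.
\end{proof}

\begin{lemma}\label{l:full}
Under the hypotheses of the last sentence of Theorem~\ref{t:main},
Lemma~\ref{l:inner} also holds for $\m{dh}(t,\to)$.
\end{lemma}

\begin{proof}
We repeat the construction of Lemma~\ref{l:inner} without cost components, for
the equations \eqref{eq:delay} in place of the rules. For each sort we also
define the two operations $k+u$ and $\|u\|$.

A variant sort gets one more number, the root label. Both operations, and the
equations for plain symbols, are then definable by case distinction.

A recursive sort gets an additional constructor $\m{wait}(x,k)$ with a
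numerical field $k$, which stands for $k+x$. Thus every term over the enlarged
signature is a notation for a delayed value. For the original constructors we
use \eqref{eq:delay} with $k=0$. For each fold or homomorphism $f$ we add
$f(\m{wait}(x,k),\vec y)=k+f(x,\vec y)$. The norm is a fold with values in $o$,
so it gets a component of $B$.

The equations for a fold mention $x_i$ only in calls of folds, including
$\|x_i\|$. The equations for a homomorphism again have the shape of a
homomorphism. Indeed, $k+r$ is $\m{wait}(r,k)$, and the erased variables are
among $\vec e$, $\vec z$ and $\vec y$, whose norms are available when $a'$ is
defined. Hence the construction yields $\lambda$-terms that satisfy all these
equations. By induction along the equations, they map notations for the
arguments to a notation for the result. The recurrence records $\|t^\circ\|$ as
the cost, and Lemma~\ref{l:longest} applies.
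\end{proof}

\section{Order Reduction}\label{s:order}

The next example shows how the order of a recurrence can be lowered.

\begin{example}\label{e:two}
Consider two recurrences over numerals with $A=o\to o$, $M_{\m0}=\lambda y.y$
and $M_{\m{out}}=x\,1$. They differ in the successor:
\[
 \text{(a)}\ \ M_{\m s}=\lambda y.\,x_1(y)\oplus y,\qquad\qquad
 \text{(b)}\ \ M_{\m s}=\lambda y.\,x_1(y\oplus y).
\]
In both cases $M(t)$ is a linear function $\lambda y.\,p\cdot y$, so it
suffices to keep the number $p$. This gives recurrences of order $0$, which
send $p$ to $p\oplus1$ and to $2\otimes p$, respectively.
\end{example}

There are two obstacles in general. First, a function may be a polynomial of
unbounded degree, with unboundedly many coefficients. We deal with this in
Section~\ref{s:gap}. Second, in a term such as
$\lambda y.\,g(\lambda z.\,y\oplus z)$ the variable $y$ is hidden inside an
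argument of $g$. Its coefficients have to be extracted without looking into $g$
and without subtraction. For this purpose we count placements of a fixed number
of named markers. Coefficients can then be isolated by switching markers off.

\begin{definition}\label{d:marker}
Let $\D=\{1,\dots,D\}$ be a set of \emph{markers}. A \emph{marker automaton}
has a finite set $Q$ of states. For each $k$-ary constant
$f\in\{0,1,2,\oplus,\otimes\}$ it has a map $\delta_f\colon Q^k\to Q$ and
\emph{coefficients}
\[
 w_f(q_1,\dots,q_k;S_0,\dots,S_k)\in\{0,1,2\}
\]
for all pairwise disjoint $S_0,\dots,S_k\subseteq\D$. The coefficient is $1$
when all $S_i$ are empty.

The maps $\delta_f$ assign a state $q(E)$ to every expression $E$. A
\emph{placement} of $S\subseteq\D$ in $E$ maps each marker in $S$ to a node of
$E$. Its \emph{weight} is the product, over all nodes $f(E_1,\dots,E_k)$, of
$w_f(q(E_1),\dots,q(E_k);S_0,\dots,S_k)$. Here $S_0$ is the set of markers on
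the node itself and $S_i$ is the set of markers inside $E_i$. Let $v_S(E)$ be
the sum in $K$ of the weights of all placements of $S$.
\end{definition}

Thus $v_\varnothing(E)=1$, and for $E=f(E_1,\dots,E_k)$ we have
\begin{equation}\label{eq:v}
 v_S(E)=\sum_{S=S_0\uplus\dots\uplus S_k}
 w_f\bigl(q(E_1),\dots,q(E_k);S_0,\dots,S_k\bigr)\prod_{i=1}^k v_{S_i}(E_i).
\end{equation}

\begin{theorem}\label{t:order}
Let a recurrence of order $m$ with expressions $E(t)$, a marker automaton and
$K$ be given. Let $G(t)$ be a fixed finite sum in $K$ of terms $v_S(E(t))$ with
$S\ne\varnothing$ and terms $[q(E(t))=q]$. Then one can construct a recurrence
of order $m-1$ (if $m>0$) or a matrix interpretation (if $m=0$) that computes
$G$ over $K$.
\end{theorem}

We first record how placements behave under substitution. Let $E$ result from
$E_0$ by substituting $E_1,\dots,E_l$ for variables $y_1,\dots,y_l$, each of
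which may occur any number of times. A \emph{split} of $S$ is a set $\mu$ of
pairs $(i,U)$ with $1\le i\le l$, where the sets $U$ in different pairs are
disjoint, non-empty subsets of $S$.

A placement of $S$ in $E$ determines a split. It has one pair $(i,U)$ for each
copy of $E_i$ that receives a non-empty set $U$ of markers. Grouping the
placements by their split gives
\begin{equation}\label{eq:split}
 v_S(E)=\sum_\mu a_\mu\prod_{(i,U)\in\mu}v_U(E_i).
\end{equation}
The number $a_\mu$ is a total weight of placements of $S$ in $E_0$, where a
leaf $y_i$ has state $q(E_i)$ and coefficient $1$. The placements counted are
those in which each $U$ with $(i,U)\in\mu$ occupies a leaf $y_i$ of its own,
and no other marker lies on a leaf $y_1,\dots,y_l$. In particular $a_\mu$
depends on $E_1,\dots,E_l$ only through their states.

\subsection{The Translation}

The usual isomorphisms eliminate product types and permute arguments. Together
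with $\eta$-expansion they bring a recurrence into the following shape, without
changing $E(t)$ or raising the order. The type $A$ becomes a finite list of
\emph{registers}. Every type has the form
\[
 (A_1,\dots,A_k;\,o^l)\to o\qquad\text{with all }A_j\ne o,
\]
where $k=l=0$ gives $o$ itself. A term of type other than $o$ is a variable or
an abstraction $\lambda\vec x\,\vec y.M$, in which the $\vec x$ have types
$A_1,\dots,A_k$ and the $\vec y$ and $M$ have type $o$. A term of type $o$ is a
variable, a term $f(M_1,\dots,M_k)$ with $f$ a constant, or a complete
application $N(N_1,\dots,N_k;L_1,\dots,L_l)$. This syntax is closed under
substitution.

A \emph{query} is a state or a non-empty set of markers. A \emph{probe} is a
pair $(q,\mathcal U)$ of a state and a set of non-empty sets of markers. Let
$I$ and $\Theta$ be the finite sets of queries and probes. For
$A=(A_1,\dots,A_k;o^l)\to o$ define
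\[
 V_A=\bigl(W_{A_1}\times\dots\times W_{A_k}\times\Theta^l\times I\bigr)\to K,
 \qquad W_A=\mathcal P(\D)\to V_A .
\]
An element of $W_A$ holds one version of a value for each set of markers that
are left switched on. For $a\in W_A$ and $F\subseteq\D$ put
$(a\res F)(F')=a(F\cap F')$. We regard a probe $\theta=(q,\mathcal U)$ as an
element of $W_o$ by
\[
 \theta(F)(q')=[q'=q],\qquad
 \theta(F)(U)=[U\in\mathcal U\text{ and }U\subseteq F].
\]

An \emph{environment} $\rho$ maps each variable of type $A$ into $W_A$, and it
has a set $\rho_*\subseteq\D$ of markers that may be placed on constants. The
environment $\rho\res F$ maps $x$ to $\rho(x)\res F$ and has the set
$\rho_*\cap F$. For a term $N$ of type $A$ we define $\sem N_\rho\in V_A$, and
we write $\fam N_\rho\in W_A$ for the family $F\mapsto\sem N_{\rho\res F}$.

Variables and abstractions are interpreted by
\begin{align*}
\sem x_\rho&=\rho(x)(\D),\\
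\sem{\lambda\vec x\,\vec y.M}_\rho(\vec a,\vec\theta,s)
 &=\sem M_{\rho[\vec x:=\vec a,\ \vec y:=\vec\theta]}(s).
\end{align*}
Constants are interpreted by
\begin{align*}
\sem{f(\vec M)}_\rho(q)
 &=\sum_{\vec q\,:\,\delta_f(\vec q)=q}\ \prod_i\sem{M_i}_\rho(q_i),\\
\sem{f(\vec M)}_\rho(S)
 &=\sum_{\vec q}\sum_{\substack{S=S_0\uplus\dots\uplus S_k\\S_0\subseteq\rho_*}}
   w_f(\vec q;\vec S)\prod_i\sem{M_i}_\rho(q_i)
   \prod_{\substack{i\ge1\\S_i\ne\varnothing}}\sem{M_i}_\rho(S_i).
\end{align*}
Applications are interpreted by
\begin{multline}\label{eq:app}
\sem{N(\vec N;\vec L)}_\rho(s)=\\
 \sum_{\vec q,\,\mu}\
 \sem N_{\rho\res F_\mu}\bigl(\fam{\vec N}_{\rho\res F_\mu},\vec\theta,s\bigr)
 \cdot\prod_{i=1}^l\sem{L_i}_\rho(q_i)
 \cdot\prod_{(i,U)\in\mu}\sem{L_i}_\rho(U).
\end{multline}
In \eqref{eq:app}, $\mu$ ranges over the splits of $s$ if $s$ is a set of
markers, and $\mu=\varnothing$ if $s$ is a state. The set $F_\mu$ consists of
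the markers in $\D$ that do not occur in $\mu$, and
$\theta_i=(q_i,\{U\mid(i,U)\in\mu\})$. So the markers that are meant for the
arguments $\vec L$ are switched off everywhere else.

\subsection{Correctness}

\begin{lemma}\label{l:subst}
$\sem{M[N/x]}_\rho=\sem M_{\rho[x:=\fam N_\rho]}$ for all terms $M$ and $N$.
\end{lemma}

\begin{proof}
We use induction on $M$, for all $\rho$. For $M=x$ we have
$\fam N_\rho(\D)=\sem N_\rho$. For abstractions, note that $\fam N_\rho$
depends only on $\rho_*$ and on the values of the free variables of $N$. For
applications, note that $\fam N_\rho\res F=\fam N_{\rho\res F}$. Hence
restriction commutes with the update:
\[
 (\rho[x:=\fam N_\rho])\res F=(\rho\res F)[x:=\fam N_{\rho\res F}].
\]
The remaining cases are immediate.
\end{proof}

\begin{lemma}\label{l:correct}
Let $M$ be a closed term of type $o$ with normal form $E$, and let
$\rho_*=\D$. Then $\sem M_\rho(q)=[q(E)=q]$ and $\sem M_\rho(S)=v_S(E)$.
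\end{lemma}

\begin{proof}
We normalise in two phases. The first phase substitutes only arguments of
higher type, by the rule
\[
 (\lambda\vec x\,\vec y.M_0)(\vec N;\vec L)\ \to\
 (\lambda\vec y.M_0[\vec N/\vec x])(;\vec L)\qquad(\vec x\text{ non-empty}).
\]
If $\vec y$ is empty, the right-hand side is $M_0[\vec N/\vec x]$. By
Lemma~\ref{l:subst}, the two sides give the same summands in \eqref{eq:app},
for every environment. So these steps preserve $\sem{\cdot}$ in any context.
They consist of ordinary $\beta$-steps and therefore terminate.

Consider a term of type $o$ that admits no such step and whose free variables
all have type $o$. The head of an application in it cannot be a free variable.
By induction the term is generated by the grammar
\[
 M\;::=\;y\;\mid\;f(M,\dots,M)\;\mid\;(\lambda\vec y.M)(;M,\dots,M).
\]
For the second phase we prove a stronger statement for these terms, including
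the open ones.

Call $\rho$ \emph{simple} if for each free variable $y$ there are a state $q_y$
and numbers $c_{y,U}$ such that
\[
 \rho(y)(F)(q)=[q=q_y],\qquad \rho(y)(F)(U)=c_{y,U}\cdot[U\subseteq F].
\]
Restrictions of simple environments are simple, and so are their extensions by
probes. A simple environment modifies the marker automaton as follows. A leaf
$y$ has state $q_y$. Its coefficient is $c_{y,U}$ for $U\ne\varnothing$ and $1$
for the empty set. The coefficient of a constant becomes $0$ if
$S_0\not\subseteq\rho_*$. Equations \eqref{eq:v} and \eqref{eq:split} remain
valid for the modified automaton.

We claim that for simple $\rho$ the two equations of the lemma hold with
respect to the modified automaton. The proof is by induction on $M$. For
variables this is the definition, and for constants it is \eqref{eq:v}.

Let $M=(\lambda\vec y.M_0)(;\vec L)$, and let $E_0$ and $E_i$ be the normal
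forms of $M_0$ and $L_i$. Then $E=E_0[\vec E/\vec y]$. By the induction
hypothesis, only the list $\vec q$ with $q_i=q(E_i)$ contributes to
\eqref{eq:app}, and $\sem{L_i}_\rho(U)=v_U(E_i)$. For a state query we have
$\mu=\varnothing$, and the induction hypothesis for $M_0$ gives the claim.

For a query $S$ it remains, by \eqref{eq:split}, to show that
\[
 \sem{M_0}_{\rho'}(S)=a_\mu,\qquad\text{where }
 \rho'=(\rho\res F_\mu)[\vec y:=\vec\theta].
\]
By the induction hypothesis, the left-hand side is the total weight of the
placements of $S$ in $E_0$ under $\rho'$. Under $\rho'$, a marker that occurs
in $\mu$ has coefficient $0$ on constants and on variables other than $\vec y$.
So it must lie on one of the leaves $\vec y$. A leaf $y_i$ has coefficient $1$
for the empty set and for each $U$ with $(i,U)\in\mu$, and $0$ for every other
set. These are exactly the conditions that define $a_\mu$. The markers in
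$F_\mu$ are not affected by the restriction, so the weights agree as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:order}]
Let $m>0$. The sets $I$, $\Theta$ and $\mathcal P(\D)$ are finite. So $V_A$ and
$W_A$ are finite products of simple types, of order
$\max(\m{ord}(A)-1,0)$. The clauses for $\sem{\cdot}$ use only abstraction,
application, tuples, projections, finite sums and products, and the constants
$0,1,2$. Thus, for fixed $\rho_*$, they define $\sem N_\rho$ and $\fam N_\rho$
as $\lambda$-terms of order at most $m-1$ in the variables $\rho(x)$.

The new recurrence has a register of type $W_A$ for each old register of type
$A$. Its step terms are the families $\fam{\cdot}_\rho$ of the old step terms,
with $\rho_*=\D$. By Lemma~\ref{l:subst} and induction on $t$, each new
register holds the family of the closed term in the old register. The output is
the appropriate sum of values $\sem{M_{\m{out}}}_\rho(s)$. It equals $G(t)$ by
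Lemma~\ref{l:correct}.

Let $m=0$. Each register $r$ now holds an expression $E_r(t)$. The expression
$E_r(c(t_1,\dots,t_k))$ is obtained from a fixed one by substituting
expressions $E_{r'}(t_j)$ for its variables. We may treat the output as one
more register.

The interpretation has a coordinate for each pair $(\vec q,\mu)$. Here $\vec q$
assigns a state to each register, and $\mu$ is a set of pairs $(r,U)$ of a
register and a non-empty set of markers, the sets being pairwise disjoint. The
intended value of this coordinate at $t$ is
\[
 [\,q(E_r(t))=q_r\text{ for all }r\,]\cdot\prod_{(r,U)\in\mu}v_U(E_r(t)).
\]
Fix the states of the registers at $t_1,\dots,t_k$. They determine the states
at $t=c(t_1,\dots,t_k)$. By \eqref{eq:split}, each factor $v_U(E_r(t))$ is a
fixed linear combination of products of factors $v_{U'}(E_{r'}(t_j))$, with
pairwise disjoint $U'\subseteq U$. When we multiply these out over
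$(r,U)\in\mu$, the sets $U'$ stay pairwise disjoint. Grouping the factors by
$j$ gives exactly one coordinate of each $t_j$. So the coordinates of $t$ are
multilinear in those of $t_1,\dots,t_k$. Finally, $G$ is a sum of coordinates.
\end{proof}

\section{The Growth Dichotomy}\label{s:gap}

In Example~\ref{e:two}(b), the reduced recurrence nests unboundedly many
multiplications by $2$, and its value is exponential. We show that such nesting
always forces exponential growth, and that in its absence a bounded number of
markers suffices to compute the value.

Fix $K$, and let $\kappa(E)=\min(\val_K E,2)$. This number is determined by the
corresponding numbers for the immediate subexpressions, so it can serve as the
state of a marker automaton. Define $H(0)=0$, $H(1)=H(2)=1$ and
\begin{align*}
H(E\oplus E')&=\max\bigl(H(E),H(E')\bigr),\\
H(E\otimes E')&=\max\bigl(\kappa(E')\,H(E),\ \kappa(E)\,H(E')\bigr).
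\end{align*}
Then $H(E)=0$ if and only if $\val_K E=0$.

For $K=\Np$ we also define polynomials $P_E\in\N[X]$. Put $P_0=0$, $P_1=1$,
$P_2=1+X$ and $P_{E\otimes E'}=P_E\,P_{E'}$, and let
\[
 P_{E\oplus E'}=
 \begin{cases}
  P_E+P_{E'}-1+X&\text{if }P_E\ne0\text{ and }P_{E'}\ne0,\\
  P_E+P_{E'}&\text{otherwise.}
 \end{cases}
\]
By induction, $P_E(1)=\val_K E$, and every non-zero $P_E$ has constant term $1$
and non-negative coefficients.

\begin{lemma}\label{l:H}
For every expression $E$ the following hold.
\begin{enumerate}
\item $H(E)\le\val_K E$.
\item If $K=\Nm$, then $\val_K E\le2^{H(E)}$.
\item If $K=\Np$ and $P_E\ne0$, then $\deg P_E\le H(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $E$. The first claim follows from
$\kappa(E)\le\val_K E$. The other two are immediate for constants and for
$\oplus$, since $H\ge1$ on expressions of non-zero value.

Consider $E\otimes E'$. If one factor has value $0$, there is nothing to prove.
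If one factor, say $E'$, has value $1$, then the product has the same value as
$E$, and for $K=\Np$ the same polynomial. Moreover $H(E\otimes E')\ge H(E)$. If
both values are at least $2$, then
\[
 H(E\otimes E')=2\max(H(E),H(E'))\ge H(E)+H(E'),
\]
and both claims follow from the induction hypothesis.
\end{proof}

\begin{lemma}\label{l:automata}
There are marker automata with state function $\kappa$ and the following
properties.
\begin{enumerate}
\item For either choice of $K$ in the definition of $\kappa$, an automaton with
  one marker has $v_{\{1\}}(E)=H(E)$, where $v$ is computed over $\Nm$.
\item For $K=\Np$ and each $D$, an automaton with $D$ markers has $v_S(E)$
  equal to the coefficient of $X^{|S|}$ in $P_E$, for all $S\ne\varnothing$.
  Here $v$ is computed over $\Np$.
\end{enumerate}
\end{lemma}

\begin{proof}
We list the non-zero coefficients for which some $S_i$ is non-empty.

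For the first automaton, the marker may lie on a leaf $1$ or $2$, with
coefficient $1$. It passes through $\oplus$ with coefficient $1$. It passes
through $\otimes$ with the state of the other argument as coefficient.

For the second automaton, the following coefficients are $1$.
\begin{itemize}
\item At a leaf $2$: the set $S_0$ is a singleton.
\item At $\oplus$: all markers lie in one argument; or $S_0$ is a singleton,
  $S_1=S_2=\varnothing$, and both states are non-zero.
\item At $\otimes$: both states are non-zero, $S_0=\varnothing$, and every
  element of $S_1$ is smaller than every element of $S_2$.
\end{itemize}
In the last case $S$ has exactly one admissible partition for each value of
$|S_1|$. So in both automata \eqref{eq:v} is the defining recursion of the
quantity in question.
\end{proof}

We first treat the semiring $\Nm$.

\begin{lemma}\label{l:max}
Let $F$ be computed over $\Nm$ by a given matrix interpretation or recurrence.
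Then $F$ is bounded or exponential. It is decidable which case holds, and in
the first case a bound is computable.
\end{lemma}

\begin{proof}
Consider an interpretation of dimension $d$. A \emph{run} on a tree assigns a
coordinate to each node. Its weight is the product of the entries of the
multilinear maps and of the output form that it selects. Then $F(t)$ is the
largest weight of a run on $t$.

Suppose that in some run of non-zero weight, two nodes on a branch carry the
same coordinate, and the context between them has weight at least $2$.
Repeating this context shows that $F$ is exponential. If there is no such run,
all these contexts have weight $1$ and can be removed. Then $F$ attains its
maximum on a tree whose branches have at most $d$ nodes. To decide between the
two cases, truncate weights at $2$. A finite saturation then finds all
truncated weights realised by trees and contexts with given coordinates at the
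root and at the hole.

For recurrences we use induction on the order. Let $G(t)=H(E(t))$. By
Lemma~\ref{l:automata} and Theorem~\ref{t:order}, $G$ is computed over $\Nm$ by
a recurrence of lower order or by an interpretation. So the lemma holds for
$G$. Since $G\le F\le2^G$ by Lemma~\ref{l:H}, it also holds for $F$.
\end{proof}

The dichotomy for ordinary arithmetic now follows.

\begin{theorem}\label{t:gap}
Let $F$ be computed over $\Np$ by a given recurrence. Exactly one of the
following holds.
\begin{enumerate}
\item $F$ is exponential.
\item $F$ is computed by a matrix interpretation over $\Np$, and $\widehat F$
  is identically zero or $\Theta(n^k)$ for some $k\in\N$.
\end{enumerate}
It is decidable which case holds, and in the second case the interpretation and
$k$ are computable.
\end{theorem}

\begin{proof}
We use induction on the order. By Lemma~\ref{l:automata}(1) and
Theorem~\ref{t:order}, the function $G(t)=H(E(t))$ is computed over $\Nm$ by a
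recurrence or an interpretation. Apply Lemma~\ref{l:max} to it. If $G$ is
exponential, then so is $F$, because $F\ge G$.

Otherwise we obtain a number $D\ge1$ with $G\le D$. By Lemma~\ref{l:H}, every
$P_{E(t)}$ is zero or has degree at most $D$. With the automaton of
Lemma~\ref{l:automata}(2) for $D$ markers we get
\[
 F(t)=P_{E(t)}(1)=[\kappa(E(t))=1]+[\kappa(E(t))=2]
      +\sum_{j=1}^D v_{\{1,\dots,j\}}(E(t)).
\]
By Theorem~\ref{t:order}, the right-hand side is computed over $\Np$ by a
recurrence of lower order or by a matrix interpretation. In the first case we
use the induction hypothesis. In the second case we test whether $F$ is zero,
which is an emptiness test for a tree automaton, and apply
Proposition~\ref{p:gln}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:gap} to the recurrence of Lemma~\ref{l:inner} or
Lemma~\ref{l:full}. Its growth is $\m{irc}$ or $\m{rc}$, respectively.
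\end{proof}

\begin{example}[continued from Example~\ref{e:rev}]
On a list $x$ of length $\ell$, the innermost cost of $\m{rev}(x)$ is the first
coordinate of the vector given by
\[
 \m{nil}'\mapsto\begin{pmatrix}1\\0\\1\end{pmatrix},\qquad
 \m{cons}'(x,e)\mapsto
 \begin{pmatrix}1&1&2\\0&1&1\\0&0&1\end{pmatrix}x .
\]
It equals $(\ell+1)(\ell+2)/2$. Theorem~\ref{t:main} says that every stratified
system of polynomial runtime has an exact description of this kind, with
multilinear maps in place of the matrix.
\end{example}

\section{Applications and Limits}\label{s:appl}

An exact description of the cost gives more than a worst-case bound.

\begin{corollary}\label{c:exact}
Consider stratified systems of polynomial runtime, in either setting of
Theorem~\ref{t:main}.
\begin{enumerate}
\item For a fixed system, the cost of $t\in T$ can be computed with $O(|t|)$
  arithmetical operations.
\item It is decidable whether two such systems have the same cost on every term
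  of a common set $T$.
\item The series $\sum_{t\in T}\m{cost}(t)\,z^{|t|}$ is algebraic, and a
  defining system of polynomial equations can be constructed.
\end{enumerate}
\end{corollary}

\begin{proof}
The interpretation constructed above is $0$ outside $T$. For the first claim,
evaluate it. For the second, run the two interpretations side by side. The
$\mathbb Q$-linear span of all pairs of vectors that arise is found by
saturation, and one checks that the two output forms agree on it~\cite{S}. For
the third, let $\vec g$ be the sum over all trees $t$ of $z^{|t|}$ times the
vector of $t$. By multilinearity,
$\vec g=z\sum_{c\in\Sigma}c(\vec g,\dots,\vec g)$, compare~\cite{BR}.
\end{proof}

Series of this kind are the starting point of the average-case analysis of
Choppy, Kaplan and Soria~\cite{CKS}. We next turn from time to output size.

\begin{corollary}\label{c:mtt}
Let $\tau$ be a composition of finitely many total deterministic macro tree
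transducers~\cite{EV}. The conclusion of Theorem~\ref{t:gap} holds for
$t\mapsto|\tau(t)|$. In particular, it is decidable whether $\tau$ has
polynomial size increase, and the degree is computable.
\end{corollary}

\begin{proof}
Declare a unit sort, and then one recursive sort for each alphabet, beginning
with the final output alphabet. The states of each transducer are folds of its
input sort. We give their rules weight $0$. On the final output sort add a fold
into the unit sort that calls itself once on each child and has weight $1$. Its
recursive results are combined by plain symbols of weight $0$. Let a plain
symbol $\m{main}$ of weight $0$ compose all these functions. Then $\m{main}(t)$
has innermost cost $|\tau(t)|$, and Lemma~\ref{l:inner} yields a recurrence for
this function.
\end{proof}

Let $\m{Tree}_\Sigma$ be the simple type of Church-encoded $\Sigma$-trees, and
let $\m{Tree}_\Sigma[A]$ be its instance with $A$ in place of $o$.

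\begin{corollary}\label{c:lambda}
Let $M$ be a closed term of the pure simply typed $\lambda$-calculus, of type
$\m{Tree}_\Sigma[A]\to\m{Tree}_\Gamma$, and let $\tau$ be the function on trees
that it defines. The conclusion of Theorem~\ref{t:gap} holds for
$t\mapsto|\tau(t)|$.
\end{corollary}

\begin{proof}
Take a recurrence of type $\m{Tree}_\Sigma[A]$ whose step terms build the
encoding of $t$. Its output applies $M\,x$ to the terms
$\lambda y_1\cdots y_k.\,1\oplus y_1\oplus\dots\oplus y_k$, one for each
$k$-ary symbol of $\Gamma$.
\end{proof}

Our algorithm is not elementary, as each round of order reduction may enlarge
the recurrence at least exponentially. For Corollary~\ref{c:lambda} this cannot
be avoided. Evaluating a closed Boolean term is not elementary~\cite{St}, and a
Boolean can select between a linear and an exponential function.

Finally, the restriction on pattern matching in Definition~\ref{d:strat} cannot
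simply be dropped.

\begin{proposition}\label{p:undec}
If plain symbols may also distinguish cases on recursive sorts, then it is
undecidable whether $\m{irc}$ is polynomially bounded.
\end{proposition}

\begin{proof}
Represent the configurations of a two-counter machine by a variant sort, with
one constructor for each control state and two numerals as fields. With case
distinction on numerals, the step function is defined by plain symbols and has
constant cost. Let it leave halting configurations unchanged. A fold over a
later sort of numerals iterates it $x$ times from the initial configuration.
Let $\m{main}(x)$ run this fold and then call $\m{pow}(x,\m s(\m s(\m0)))$ from
Example~\ref{e:pow} if a halting state has been reached. On the terms
$\m{main}(x)$, the runtime is exponential if the machine halts and linear
otherwise.
\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that runtime complexity analysis can be complete and exact for
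stratified rewrite systems of any type order. Either the runtime is
exponential, or it is given by a matrix interpretation and has an integer
degree. The result does not cover overlapping rules, for which the cost
involves maxima as well as sums. It also does not distinguish between rates of
growth in the exponential case. We have not implemented the procedure.

We close with related work. The search for polynomially bounded matrix
interpretations of runtime complexity goes back to Hirokawa and
Moser~\cite{HM}. Their methods and later ones~\cite{NEG,AM,ADM} apply to
systems that are not stratified, but they are incomplete. Complete procedures
exist for bounded-loop programs without tests~\cite{BJK,BH}, for size-change
systems~\cite{CDZ} and for vector addition systems~\cite{Z}. These are
first-order numerical models, whereas Theorem~\ref{t:main} concerns the actual
steps of a program on trees.

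Stratification is a relative of ramified recurrence~\cite{L}. Unlike the
systems designed to capture polynomial time, it admits programs of
superexponential runtime. The translation in Lemma~\ref{l:inner} combines two
known ideas: the representation of data by iterators at varying simple
types~\cite{FLO}, and the extraction of recurrences by pairing values with
costs~\cite{DLR}. Lemma~\ref{l:longest} adapts the exact estimates of de
Vrijer~\cite{dV} and the longest reductions of Khasidashvili~\cite{K}.

For tree transducers, Aho and Ullman~\cite{AU} proved the dichotomy between
polynomial and exponential growth in the absence of parameters. Finiteness of
the range is decidable for compositions of macro tree transducers~\cite{DE}.
Linear size increase is decidable for one such transducer~\cite{EM} and for
compositions~\cite{EIM}. Boja\'nczyk~\cite{B} computes the degree of growth of
polyregular functions, which are polynomial by construction. The closest work
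is that of Gallot, Lhote and Nguyen~\cite{GLN}. They determine the growth of
weighted tree automata, which is the last step of our algorithm, and the growth
of the output \emph{height} of a macro tree transducer.

Lowering the order by eliminating arguments of base type is a technique from
the theory of higher-order grammars. Asada and Kobayashi~\cite{AK} use it to
relate word and frontier languages, Clemente et al.~\cite{CPSW} to decide
unboundedness, and Parys~\cite{P} to decide emptiness. Our treatment of states
follows~\cite{P}, and Lemma~\ref{l:max} is a quantitative relative of the
result in~\cite{CPSW}. Theorem~\ref{t:order} adds the exact preservation of
weighted counts for several markers at once. Together with the degree bound of
Lemma~\ref{l:H}, this allows the reduction to be repeated without any loss of
precision.

\end{document}
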